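\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\mc}{\mathcal}

\title{Excited against the tide in lower dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the walk on $\Z^d$ with drift $\frac{\beta}{d}$ to the right at first visits and drift $\frac{\mu}{d}$ to the left at later visits. We prove that it has a deterministic velocity for every $d\ge2$ and all $(\beta,\mu)\in[0,1]^2$. The velocity is continuous when $d\ge4$. When $d\ge6$ it is strictly increasing in $\beta$ and strictly decreasing in $\mu$, and when $d\ge5$ it vanishes at exactly one $\beta$ for each $\mu$. This proves a conjecture of Holmes for $d\ge6$, and its assertion that the velocity exists for all $d\ge2$.
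\end{abstract}

\section{Introduction}

The \emph{excited random walk with drift} (ERWD) of Holmes \cite{H09} is pushed to the right, with strength $\beta$, when it leaves a site for the first time. At every later departure it is pushed to the left, with strength $\mu$. The case $\mu=0$ is the excited random walk of Benjamini and Wilson \cite{BW03}, which has a positive speed for $\beta>0$ and $d\ge2$; see \cite{BR07} and the survey \cite{KZ13}.

For $\mu=0$, van der Hofstad and Holmes \cite{HH10} used a lace expansion to show that the speed increases with $\beta$ when $d\ge9$. Pham \cite{P15} developed an approach through cut times and a change of measure, which gives monotonicity for large $d$, and for small $\beta$ when $d\ge8$. For general $\mu$ the walk has no evident direction. Its velocity was known to exist for all parameters when $d\ge6$, by the cut-time method of \cite{BSZ03}. Holmes \cite{H09,H12} proved that it is continuous for $d\ge6$, has a zero for $d\ge9$, and is strictly increasing in $\beta$ for $d\ge12$. He conjectured \cite[Conjecture 1.6]{H09} that it exists and is monotone in both parameters for all $d\ge2$, with a unique zero in $\beta$ for $d\ge3$.

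We lower all of these thresholds and also obtain monotonicity in $\mu$. For monotonicity, we project the walk onto $\Z_2\times\Z^{d-1}$, where its law does not depend on the parameters, and count the past steps that can affect whether the present site is new. For existence, we show that a walk which can be ballistic in one direction eventually escapes in that direction, starting from a record of its second coordinate. Deterministic velocities and directional zero--one laws have recently been obtained for random walks in i.i.d.\ environments \cite{HS26,O26}. In those models the walk does not alter its environment, and we do not use these results.

\subsection{Main results and organisation}

Let $X_0=0$. Call the site $X_n$ \emph{old} if $X_n\in\{X_0,\dots,X_{n-1}\}$, and \emph{fresh} otherwise. The law $\mP$ of ERWD is defined by
\begin{equation}\label{rule}
\mP(X_{n+1}=X_n+e\mid X_0,\dots,X_n)=\frac{1+e_1\cdot e\,(\beta I_{\{X_n\text{ fresh}\}}-\mu I_{\{X_n\text{ old}\}})}{2d}
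\end{equation}
for unit vectors $e\in\Z^d$. Steps $\pm e_1$ are \emph{horizontal} and the others are \emph{transverse}. We write $x^{[i]}$ for the $i$th coordinate of $x$, and $v_1(\beta,\mu)=\lim_n n^{-1}X_n^{[1]}$. Our main result is as follows.

\begin{THM}[Monotonicity of the speed]\label{thm:main}
\begin{enumerate}
\item[(i)] For $d\ge4$, $v_1$ is continuous on $[0,1]^2$.
\item[(ii)] For $d\ge6$, $0\le\beta\le\beta'\le1$ and $0\le\mu\le\mu'\le1$,
\[
v_1(\beta',\mu)-v_1(\beta,\mu)\ge\frac{3(\beta'-\beta)}{5d},\qquad
v_1(\beta,\mu)-v_1(\beta,\mu')\ge\frac{\mu'-\mu}{50d^2}.
\]
\item[(iii)] For $d=5$ and each $\mu\in[0,1]$, $v_1$ is strictly increasing in $\beta$ on the interval where $\beta+\mu\le\frac32\sqrt{1-\beta^2}$. This interval contains $[0,\frac13]$.
\end{enumerate}
\end{THM}

At $\mu=0$, part (ii) extends the theorem of \cite{HH10} from $d\ge9$ to $d\ge6$. The next result shows that $v_1$ is well defined.

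\begin{THM}[Existence of the speed]\label{thm:lln}
For every $d\ge2$ and $(\beta,\mu)\in[0,1]^2$ there is a constant $v_1$ such that $n^{-1}X_n\to v_1e_1$ almost surely.
\end{THM}

The signs of the velocity are located by a simple estimate.

\begin{LEM}\label{lem:sign}
For $d\ge4$ and $\mu\in[0,1]$ we have $v_1(0,\mu)\le0<v_1(1,\mu)$. For $d\ge5$ we have $v_1(\beta,\mu)>0$ whenever $\beta\ge\frac13$.
\end{LEM}

Combining this with Theorem \ref{thm:main} gives the following.

\begin{COR}
For $d\ge4$ and $\mu\in[0,1]$ there is $\beta_0(\mu,d)\in[0,1)$ with $v_1(\beta_0,\mu)=0$. For $d\ge5$ it is unique.
\end{COR}

Thus the whole conjecture holds for $d\ge6$. We do not prove monotonicity for $d\le4$, monotonicity for $d=5$ beyond part (iii), uniqueness of the zero for $d=4$, or its existence for $d=3$. Continuity for $d=2,3$ is also left open.

Theorem \ref{thm:lln} is proved in Section \ref{sec:lln}. Section \ref{sec:formula} expresses the speed through the probability of being at a fresh site and proves Lemma \ref{lem:sign}. Section \ref{sec:diff} bounds the derivatives of this probability, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}.

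\section{Proof of Theorem \ref{thm:lln}}\label{sec:lln}

We construct the walk from i.i.d.\ variables $\xi_1,\xi_2,\dots$. Each $\xi_n$ selects either a transverse step (probability $1/2d$ each) or a horizontal step (probability $1/d$). It also contains an independent uniform variable, which determines the sign of a horizontal step according to \eqref{rule}. The transverse part $Z$ of $X$ is a lazy simple random walk on $\Z^{d-1}$, so $Z_n/n\to0$.

Write $\mP_{x,A}$ for the law of the walk started at $x$ with the sites of $A$ declared old. If $A'\subset A$, then $\mP_{x,A}$ and $\mP_{x,A'}$ agree on the event that the walk avoids $A\setminus A'$.

Throughout this section $Y$ is either $X^{[1]}$ or $-X^{[1]}$. Its values are called \emph{levels}, and $T_y$ is the hitting time of level $y$. Put $W=X^{[2]}$ and $D=\{Y_n\ge0\text{ for all }n\}$. The steps $e_2,-e_2,-e_1$ have conditional probability at least $(2d)^{-3}$ after any history. Hence $Y$ is a.s.\ unbounded, and $\sup Y=\infty$ a.s.\ on $D$.

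\subsection{Regeneration}

Call a path \emph{admissible} if each step has positive probability under \eqref{rule}, given the earlier part of that path. The first lemma deals with the lack of ellipticity at $\beta=1$ and $\mu=1$.

\begin{LEM}\label{lem:restart}
Let $(x_i)_{i\le n}$ be an admissible path, either finite or infinite in the past, which visits each horizontal line finitely often. For each index $s\le n$ there is a finite admissible path from $x_s$ to $x_n$ such that the set $A'$ of sites it departs from satisfies
\[
\{x_i:s\le i<n\}\subset A'\subset\{x_i:i<n\}.
\]
\end{LEM}

\proof Starting at $x_s$, copy the steps of the given path. We maintain the property that, when the step from $x_t$ is due, the new path has departed only from sites of $A_t=\{x_i:i<t\}$. The step can be copied unless $\beta=1$, it goes left, and $x_t$ is in $A_t$ but is fresh for the new path.

In that case, first departures of the given path never go left. Follow these first departures from $x_t$ until one is transverse. This gives $k\ge0$ and a transverse $e$ such that $x_t,x_t+e_1,\dots,x_t+ke_1$ and $x_t+ke_1+e$ all lie in $A_t$. Let the new path go right until it is at a site that is old for it, or at $x_t+ke_1$. In the latter case let it take the steps $e,-e$. It is now at an old site and can go left to $x_t$, which has become old. The required step can now be copied. \qed

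\medskip
The next lemma is an analogue of a result of Zerner \cite{Z02} for random walks in random environments.

\begin{LEM}\label{lem:D}
If $\mP(\limsup Y_n/n>0)>0$, then $\mP(D)>0$.
\end{LEM}

\proof We first show that $\mP(\inf Y>-\infty)>0$. Suppose not. Given $h,K\ge1$, call a level $y\ge h$ \emph{quick} if $T_y<\infty$ and $T_y-T_{y-h}\le K$. At such a time $T_y$, the set of old sites at levels $\ge y-h$, seen from $X_{T_y}$, has finitely many possible values. For each value that occurs with positive probability, the walk a.s.\ goes below level $y-h$ afterwards.

So there is $\ell=\ell(h,K)$ such that, given the past at $T_y$, the probability that $Y\ge y-h$ throughout $[T_y,T_y+\ell]$ is at most $1/4$. Call a quick level \emph{safe} if this event occurs. Safety is decided by time $T_{y+\ell}$. The martingale strong law, applied in each residue class modulo $\ell$, shows that a.s., for all $h$ and $K$, safe levels have upper density at most $1/4$.

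Now take a path with $\limsup Y_n/n>0$. There are $C$ and a sequence of $N\to\infty$ with $T_N\le CN$. Along a subsequence, the empirical law of $\delta_z=T_{z+1}-T_z$, $0\le z<N$, converges to a law $\nu$ of finite mean. Choose $h$ with $\sum_k\nu(k)(k-h)^+\le1/4$, and $K\ge4hC$. At most $h+N/4$ levels in $[0,N)$ are not quick. If $y<N-\ell$ is quick but not safe, then $z-\delta_z<y-h$ for some $z\in[y,y+\ell]$. The number of such $y$ is at most
\[
\sum_{z<N}\min\{(\delta_z-h)^+,\ell+1\}\le N/4+o(N).
\]
So safe levels have upper density at least $1/2$, a contradiction.

On $\{\inf Y>-\infty\}$, let $s$ be the first time at which $Y$ is minimal. For large $n$, the walk from time $n$ on avoids $\{X_i:i<n\}\setminus\{X_i:s\le i<n\}$. Fix $s$, $n$ and $(X_i)_{i\le n}$ for which this has positive probability. Replacing the initial path by the one from Lemma \ref{lem:restart} gives $\mP(D)>0$. \qed

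\medskip
Until the last paragraph of this section, assume that
\begin{equation}\label{ass}
\mP(\limsup Y_n/n>0)>0,
\end{equation}
and put $\hP=\mP(\cdot\mid D)$. Call $n\ge1$ a regeneration time if $Y_i<Y_n\le Y_j$ for all $i<n\le j$. We use the standard renewal structure \cite{SZ99,BR07,KZ13}. At $T_y$ all levels $\ge y$ are fresh, so $T_y$ is a regeneration time with conditional probability $\mP(D)$. On $\{\sup Y=\infty\}$ there are therefore a.s.\ infinitely many regeneration times. The \emph{pieces} of path between them are i.i.d., with the law of the initial piece under $\hP$. Under $\hP$ all pieces are i.i.d.

Let $\tau$ be the duration of a piece. Under $\hP$, each $y\ge1$ is a regeneration level with probability $\mP(T_y<T_{-1})\ge\mP(D)$. So $\hE Y_\tau<\infty$ by the renewal theorem. Then \eqref{ass} forces $\hE\tau<\infty$, and
\begin{equation}\label{speed}
Y_n/n\to\hE Y_\tau/\hE\tau>0\qquad\text{a.s.\ on }\{\sup Y=\infty\}.
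\end{equation}

For transverse $e$, the \emph{special piece} in direction $e$ has steps $(e,e_1)$ if $Y=X^{[1]}$, and $(e,-e,e,-e_1)$ otherwise. All special pieces have the same $\hP$-probability $c_0>0$.

\subsection{Escape from a transverse record}

It remains to show that $\sup Y=\infty$ almost surely. We first bound the probability of a ballistic run inside a half-space.

\begin{LEM}\label{lem:run}
There is an integer $K$ such that, for all large $n$,
\[
q(n):=\mP\big(W_m\ge0\text{ and }Y_m\ge\lfloor m/K\rfloor\text{ for all }m\le n\big)\ge\frac1{\sqrt n\log n}.
\]
\end{LEM}

\proof For a piece, let $\Delta$ be the increment of $W$, and let $M$ be the largest distance of $W$ from its initial value. Reflection of the second coordinate shows that $\Delta$ is symmetric given $(\tau,M)$. By the law of the iterated logarithm for $W$, and since $\hE\tau<\infty$, the $k$th piece has $M_k=O(\sqrt{k\log\log k})$ a.s. The $M_k$ are i.i.d., so the Borel--Cantelli lemma gives $\hE[M^2/\log\log(M+16)]<\infty$. By dominated convergence,
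\begin{equation}\label{psi}
\psi(y):=\hE[M^2\wedge y^2]=o(\log\log y).
\end{equation}

We define a new law $Q$ on sequences of pieces, modelled on the Doob transform of a walk conditioned to stay positive. Let $x_0=1$. Given the earlier pieces, with $x_{k-1}=x$, draw the $k$th piece from
\[
\frac{x+\Delta}{x}\,\hP(\,\cdot\mid M\le x)
\]
and put $x_k=x+\Delta$. By symmetry this is a probability law, and the factor $(x+\Delta)/x$ does not change the law of $\tau$. We have $1\le x_k\le2x_{k-1}$, and $1/x_k$ is a supermartingale. Moreover
\begin{equation}\label{drift}
E_Q[x_k^2-x^2\mid x_{k-1}=x]=3\hE[\Delta^2\mid M\le x]\in[3c_0,\,3\psi(x)/c_0].
\end{equation}

From a state $\le y$, the chain thus exceeds $2y$ in mean time at most $Cy^2$. After that it returns to $[1,y]$ with probability at most $1/2$. Its mean total time in $[1,y]$ is therefore at most $C'y^2$. Integrating this bound against the law of $M\wedge y$ gives
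\begin{equation}\label{kill}
E_Q\sum_k\hP(M>x_k)I_{\{x_k\le y\}}\le C'\psi(y).
\end{equation}

Take $y=\sqrt{n\log\log n}$. By \eqref{psi}, \eqref{drift} and optional stopping,
\[
Q\Big(\max_{k\le n}x_k>y\Big)\le\frac{1+3n\psi(y)/c_0}{y^2}\to0.
\]
Under $Q$, the conditional tail of each duration $\tau_k$ is at most $c_0^{-1}\hP(\tau>\cdot)$. So the durations are dominated by integrable i.i.d.\ variables. Using also \eqref{kill}, we find $K\ge4$ such that for large $n$, with $Q$-probability at least $1/2$,
\[
\max_{k\le n}x_k\le y,\qquad\sum_{k<n}\hP(M>x_k)\le\frac{c_0}2\log\log n,\qquad\sum_{i\le k}\tau_i\le Kk\quad(k\le n).
\]
For such a sequence of $n$ pieces, the ratio of its $\hP$-probability to its $Q$-probability is
\[
\frac1{x_n}\prod_{k<n}\hP(M\le x_k)\ge\frac1y\exp\Big(-c_0^{-1}\sum_{k<n}\hP(M>x_k)\Big)\ge\frac1{y\sqrt{\log n}}.
\]
Preceded by the special piece in direction $e_2$, each such sequence realises the event defining $q(n)$. Hence $q(n)\ge c/(y\sqrt{\log n})$, which suffices. \qed

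\medskip
Let $I_s$ be the event that $W_s>W_k$ for all $k<s$. By time reversal and the ballot estimate, $\mP(I_s)\asymp s^{-1/2}$. Let $X^s$ be the ERWD with no initial old sites driven by $\xi_{s+1},\xi_{s+2},\dots$. Let $A_s$ be the event that $I_s$ occurs and that $X^s$ realises the event defining $q(2Ks)$.

On $A_s$, the path $X_s+X^s$ avoids $\{X_k:k<s\}$ for $2Ks$ steps. It therefore coincides with the true walk during that time, and $Y_{s+2Ks}\ge-s+2s=s$. Also $\mP(A_s)\asymp s^{-1/2}q(2Ks)$, so $\Sigma_n:=\sum_{s\le n}\mP(A_s)\to\infty$ by Lemma \ref{lem:run}.

We now bound $\mP(A_s\cap A_t)$ for $s<t$. If $t>8Ks$, then $A_s$ is decided by time $t/2$. Requiring $W_t$ to be a record only over $[t/2,t]$ gives $\mP(A_s\cap A_t)\le C\mP(A_s)\mP(A_t)$. If $t\le8Ks$, put $j=t-s$ and retain four independent events: $I_s$, the first $\lfloor j/4\rfloor$ steps of the run of $X^s$, a record at $t$ over the last $\lceil j/2\rceil$ steps, and the run of $X^t$. Since $q$ is nonincreasing,
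\[
\mP(A_s\cap A_t)\le C\mP(A_s)\,q(\lfloor j/4\rfloor)j^{-1/2},\qquad\sum_{j\le n}q(\lfloor j/4\rfloor)j^{-1/2}\le C(1+\Sigma_n).
\]
Thus $\sum_{s,t\le n}\mP(A_s\cap A_t)\le C\Sigma_n^2$ for large $n$. The Kochen--Stone lemma \cite{KS64} gives $\mP(A_s\text{ i.o.})>0$.

A permutation of $\xi_1,\dots,\xi_k$ does not affect $A_s$ when $W_s>k$, and $W_s\to\infty$ along record times. By the Hewitt--Savage law, $\mP(A_s\text{ i.o.})=1$. Hence $\sup Y=\infty$ a.s.

We have shown that if \eqref{ass} holds for one choice of sign, then the convergence in \eqref{speed} holds almost surely. If \eqref{ass} holds for neither, then $X_n^{[1]}/n\to0$ a.s. This proves Theorem \ref{thm:lln}. \qed

\section{The formula for the speed}\label{sec:formula}

Let $r_n=\mP(X_n\text{ is fresh})$, which is a polynomial in $\beta$ and $\mu$. By \eqref{rule}, Theorem \ref{thm:lln} and bounded convergence,
\begin{equation}\label{formula}
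v_1=\frac1d\lim_{N\to\infty}\frac1N\sum_{n<N}f_n,\qquad f_n=(\beta+\mu)r_n-\mu.
\end{equation}

From now on $d\ge4$. Let $\bar X$ be the projection of $X$ onto $\Z_2\times\Z^{d-1}$, and let $\sigma$ be the common image of $\pm e_1$. Then $\bar X$ is a symmetric random walk whose law does not depend on $\beta$ or $\mu$. Fix $n$, set $S_u=\bar X_{n-u}-\bar X_n$ for $0\le u\le n$, and extend $S$ by independent steps. Let $\Gamma(x)=\sum_u\mP(S_u=x)$. If $S$ never returns to $0$, then $X_n$ is fresh. If the last two steps of $X$ are $e,-e$ with $e$ transverse, then $X_n$ is old. Hence
\begin{equation}\label{rbounds}
r_n\ge\frac1{\Gamma(0)},\qquad1-r_n\ge\frac{d-1}{2d^2}\quad(n\ge2).
\end{equation}
The first bound is a variant of the speed estimate in \cite{BW03}.

Let $p_j$ be the $j$-step return probability of simple random walk on $\Z^{d-1}$. Put $G_{d-1}=G_{d-1}^{*1}=\sum_jp_j$ and $G_{d-1}^{*2}=\sum_j(j+1)p_j$. Both decrease with the dimension \cite[Lemma C.1]{HS92}. We use the following roundings of their known values \cite{HS92,HSS93}:
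\begin{equation}\label{values}
\begin{gathered}
G_3\le1.52,\quad G_4\le1.24,\quad1.156\le G_5\le1.157,\quad G_6\le1.12,\\
G_5^{*2}\le1.94,\quad G_6^{*2}\le1.52.
\end{gathered}
\end{equation}
Write $\Gamma^{*2}=\Gamma*\Gamma$. Evaluating at the two characters of $\Z_2$ gives, for $i=1,2$ and $d-1>2i$,
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma^{*i}(0)+\Gamma^{*i}(\sigma)&=\Big(\frac d{d-1}\Big)^iG_{d-1}^{*i},\\
\Gamma^{*i}(0)-\Gamma^{*i}(\sigma)&=\Big(\frac d{d+1}\Big)^i\sum_j(j+1)^{i-1}\Big(\frac{d-1}{d+1}\Big)^jp_j.
\end{aligned}
\end{equation}
In particular $\Gamma(0)\le G_{d-1}d^2/(d^2-1)$, so
\begin{equation}\label{G0}
\Gamma(0)\le1.63\ \ (d=4),\qquad\Gamma(0)\le1.3\ \ (d=5),\qquad\Gamma(0)\le1.2\ \ (d\ge6).
\end{equation}

\noindent\emph{Proof of Lemma \ref{lem:sign}.} If $\beta=0$, then $f_n\le0$. By \eqref{formula} and \eqref{rbounds}, $v_1>0$ whenever $\beta>\mu(\Gamma(0)-1)$. Now apply \eqref{G0}. \qed

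\section{The differentiation step}\label{sec:diff}

Call $u\ge1$ a \emph{horizontal time} if $S_u-S_{u-1}=\sigma$. The \emph{marks} are the horizontal times together with $0$. A mark $u'$ \emph{covers} a horizontal time $u$ if $u'<u$ and $S_k=S_{u'}$ for some $k\ge u$. Let $u_*$ be the first horizontal time that no mark covers, and let $L$ be the number of horizontal times before $u_*$. Let $L'$ be the number of these times $u$ for which the site $S_u$ is visited again after $u$. The variables $L$ and $L'$ are functions of $S$, and their laws do not depend on $n$, $\beta$ or $\mu$.

\begin{LEM}\label{lem:deriv}
For every $n$,
\[
\Big|\frac{\partial r_n}{\partial\beta}\Big|\le\frac{\mE L}2,\qquad
\Big|\frac{\partial r_n}{\partial\mu}\Big|\le\frac{\mE L'}2,\qquad
\Big|\frac{\partial r_n}{\partial\beta}\Big|\le\frac{\mE\sqrt L}{2\sqrt{1-\beta^2}}\quad(\beta<1).
\]
\end{LEM}

\proof Condition on $S$. To each horizontal time $u\le n$ attach the sign of the step from $X_{n-u}$ to $X_{n-u+1}$. For a mark $u\le n$, the site $X_{n-u}$ is old exactly when, for some $k\in(u,n]$, we have $S_k=S_u$ and the signs attached to times in $(u,k]$ sum to zero. If $u<u_*$, then every such $k$ is smaller than $u_*$.

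List the signs attached to times before $u_*$ as $\varepsilon_1,\dots,\varepsilon_l$, in the order in which $X$ takes them. Here $l\le L$. By the previous paragraph, $F=I_{\{X_n\text{ fresh}\}}$ is a function of these signs, and their conditional law is
\[
\prod_{i=1}^l\frac{1+m_i\varepsilon_i}2,\qquad m_i=m_i(\varepsilon_1,\dots,\varepsilon_{i-1})\in\{\beta,-\mu\}.
\]
Differentiating the $i$th factor contributes at most $1/2$ in absolute value to either derivative of $\mE[F\mid S]$. This factor can involve $\mu$ only if its time is counted by $L'$. This proves the first two bounds.

For the third, $\partial_\beta\mE[F\mid S]=\mE[(F-\frac12)\Lambda\mid S]$, where
\[
\Lambda=\sum_{i=1}^lI_{\{\text{step }i\text{ leaves a fresh site}\}}\frac{\varepsilon_i}{1+\beta\varepsilon_i}.
\]
The summands are martingale differences of variance at most $1/(1-\beta^2)$. Apply the Cauchy--Schwarz inequality and then average over $S$. \qed

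\medskip
The last bound uses the same likelihood derivative as \cite{P15}, where the sum runs between cut times. We estimate $L$ by counting chains of overlapping loops, which resemble the laces of \cite{HH10}. For $d\ge6$ define
\[
b(x)=\frac{\Gamma^{*2}(x+\sigma)}{d\,\Gamma(0)},\qquad\pi=1-\frac1{\Gamma(0)},\qquad\eta=\max_{x\ne0}\frac{\Gamma(x)}{\Gamma(0)}.
\]

\begin{PRP}[Bounds for $d\ge6$]\label{prp:six}
If $b(\sigma)<1$, then $\mE L\le B$ and $\mE L'\le(\pi+\eta)B$, where $B=b(0)/(1-b(\sigma))$.
\end{PRP}

\proof Put $u_0=t_0=0$. A \emph{chain} is a sequence of horizontal times $u_1<\dots<u_j$ such that, for each $i$,
\[
u_i>t_{i-1}\qquad\text{and}\qquad t_i:=\inf\{t\ge u_i:S_t=S_{u_{i-1}}\}<\infty.
\]
Every horizontal time $u<u_*$ ends a chain. To see this, precede $u$ by the smallest mark that covers it, and repeat until $0$ is reached. By minimality $u_{i-2}$ does not cover $u_i$, so $t_{i-1}<u_i$.

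The expected number of horizontal times $u$ with $S_u=y$ is $\Gamma(y+\sigma)/d$. From $y$, the walk visits $x$ with probability $\Gamma(x-y)/\Gamma(0)$. So $b(x)$ is the expected number of horizontal times $u$ such that $x$ is visited at or after $u$. By Cauchy--Schwarz, $b(x)\le b(\sigma)$. The strong Markov property at $t_{j-1},\dots,t_1$ now bounds the expected number of chains of length $j$ by $b(0)b(\sigma)^{j-1}$. Summing over $j$ gives $\mE L\le B$.

For $L'$, the walk from $y=S_{u_j}$ must both visit $x=S_{u_{j-1}}$ and return to $y$. If $x\ne y$, we distinguish which happens first and bound the probability by $(\pi+\eta)\Gamma(x-y)/\Gamma(0)$. If $x=y$, the probability is $\pi$ and the same bound holds. So the last link of each chain gains a factor $\pi+\eta$. \qed

\medskip
For $d=5$ the convolution $\Gamma^{*2}$ is infinite, but a fractional moment can still be controlled.

\begin{PRP}[Bound for $d=5$]\label{prp:five}
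If $d=5$, then $\mE\sqrt L\le1$.
\end{PRP}

\proof \emph{Hitting probabilities.} For $m\ge1$, let $\rho_m$ be the supremum over $x$ of the probability that $S$ visits $x$ having made exactly $m$ horizontal steps. Let $\mc E(k)=\sum_{i=1}^4(1-\cos k_i)$, and let $\langle\cdot\rangle$ be the average over the four-dimensional torus. By Fourier inversion, the expected number of such visits is at most $5\langle(1+\mc E)^{-m-1}\rangle$. Given that there is one, the expected number is $g=\sum_j(4/5)^jp_j$.

We have $p_2=\frac18$, $p_4=\frac{21}{512}$, $p_6=\frac5{256}$, and $p_j\le p_8<0.0114$ for even $j\ge8$. Hence $g\ge1.1$ and $25\langle(1+\mc E)^{-2}\rangle=\sum_j(j+1)(4/5)^jp_j\le1.43$.

Next, $\langle e^{-t\mc E}\rangle=(e^{-t}I_0(t))^4$, where $I_0$ is the modified Bessel function. Since $\sup_t\sqrt t\,e^{-t}I_0(t)<0.469$ \cite{BCV16}, this is at most $0.0484\,t^{-2}$. Integration against $t^me^{-t}/m!$ gives $m(m-1)\langle(1+\mc E)^{-m-1}\rangle\le0.0484$ for $m\ge2$.

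For large $m$, substitute $w_i=2\sin(k_i/2)$, so that $\mc E=|w|^2/2$. This shows that the density of $\mc E$ at $s\le3/2$ is at most $0.0254\,s(1-s/2)^{-1/2}\le0.0254\,s(1+2s/3)$. Thus, for $m\ge12$,
\[
m(m-1)\langle(1+\mc E)^{-m-1}\rangle\le0.0254\Big(1+\frac4{3(m-2)}\Big)+m(m-1)\Big(\frac25\Big)^{m+1}\le0.03.
\]
Put $\phi(m)=5.4\sqrt m-3.4$ for $m\ge1$, and $\phi(0)=0$. The three estimates give $\rho_m\phi(m)\le c_m$, where
\[
c_1=0.52,\qquad c_m=\frac{0.22\,\phi(m)}{m(m-1)}\ \ (2\le m\le11),\qquad c_m=\frac{0.74}{m^{3/2}}\ \ (m\ge12).
\]
This sequence decreases. Let $C(x)=\sum_{m>x}c_m$. Adding the first eleven terms and bounding the rest by integrals, we obtain
\begin{equation}\label{sums}
\begin{gathered}
\sum_{m\text{ even}}c_m\le0.99,\quad C(0)\le2.16,\quad C(2)\le1.18,\quad C(4)\le0.82,\\
C(x)\le1.48/\sqrt x\quad(x\ge12).
\end{gathered}
\end{equation}

\emph{Recursion.} Let $t$ be a stopping time for $S$ with at least $a\ge1$ marks in $[0,t]$, and call the last $a$ of them \emph{active}. Let $R(t,a)$ be the number of consecutive horizontal times, starting with the first after $t$, that are covered by active or later marks. Then $L=R(0,1)$. We prove by induction on $N$ that, for all $t$ and $a$,
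\begin{equation}\label{ind}
\mE\big[\sqrt{R(t,a)\wedge N}\bigm|S_0,\dots,S_t\big]\le4.4\sqrt a-3.4\qquad\text{on }\{t<\infty\}.
\end{equation}
The case $N=0$ is trivial. Taking $t=0$, $a=1$ and $N\to\infty$ will prove the proposition.

For an active mark $u$, let $t_{u,m}$ be the first time at which $S$ is at $S_u$ having made exactly $m$ horizontal steps after $t$. It is finite with conditional probability at most $\rho_m$. The $\Z_2$-coordinates at successive marks alternate. So $t_{u,m}$ can be finite for only $\lceil a/2\rceil$ of the active marks if $m$ is even, and for only $\lfloor a/2\rfloor$ if $m$ is odd.

Among the horizontal times after $t$, the active marks cover exactly the first $m$, for some $m\ge0$ which is finite by transience. Fix an even $x\ge0$. If $m>x$, then $R(t,a)=m+R(t_{u,m},m)$ for some $u$ with $t_{u,m}<\infty$. If $m\le x$ and $x>0$, then $R(t,a)\le x+R(t',x)$, where $t'$ is the $x$th horizontal time after $t$. If $m=0$, then $R(t,a)=0$.

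Use subadditivity of the square root, sum over $u$ and $m>x$, and apply the induction hypothesis. Since $c_m$ decreases and $x$ is even, the left side of \eqref{ind} is at most
\[
\phi(x)+\lceil a/2\rceil\sum_{m>x\text{ even}}c_m+\lfloor a/2\rfloor\sum_{m>x\text{ odd}}c_m\ \le\ \phi(x)+\frac a2C(x).
\]
For $a=1$, take $x=0$; the first expression is then at most $0.99$. For $2\le a\le45$, \eqref{sums} gives the following bounds.
\[
\begin{array}{c|ccc}
a&[2,9]&[10,20]&[21,45]\\\hline
x&0&2&4\\
\text{bound}&1.08a&4.24+0.59a&7.4+0.41a
\end{array}
\]
Each bound is below $4.4\sqrt a-3.4$ at both ends of its range, hence throughout by concavity. For $a\ge46$, take $x=2\lceil a/8\rceil\ge12$. Then $0.25\le x/a\le0.3$, and the bound is at most $5.4\sqrt x+0.74a/\sqrt x-3.4\le4.4\sqrt a-3.4$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Monotonicity}

By \eqref{formula}, it suffices to bound the derivatives of $f_n$ uniformly in $n\ge2$. Let $d\ge6$. Since $\beta+\mu\le2$, \eqref{rbounds}, Lemma \ref{lem:deriv} and Proposition \ref{prp:six} give
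\begin{equation}\label{final}
\frac{\partial f_n}{\partial\beta}\ge\frac1{\Gamma(0)}-B,\qquad-\frac{\partial f_n}{\partial\mu}\ge\frac{d-1}{2d^2}-(\pi+\eta)B,
\end{equation}
provided that $b(\sigma)<1$, which we check below.

The maximum defining $\eta$ is attained at a neighbour of $0$. If it is attained at a transverse neighbour, then $\pi+\eta\le2\eta\le2(1-1/G_{d-1})\le0.28$. Otherwise it is attained at $\sigma$, and \eqref{Gamma} evaluates $\pi+\eta$. Thus
\[
\pi+\eta\le\max\Big\{0.28,\ \frac{\frac d{d-1}G_{d-1}-1}{\Gamma(0)}\Big\}.
\]

For $d=6$, keep the terms $p_0=1$ and $p_2=1/10$ in the second line of \eqref{Gamma}. With \eqref{values} this gives
\begin{gather*}
\Gamma(0)\ge3(0.2312+0.1501)\ge1.143,\qquad\pi+\eta\le0.34,\\
b(0)\le\frac{3(0.0776-0.0235)}{1.143}\le0.142,\qquad b(0)+b(\sigma)\le\frac{6\cdot0.0776}{1.143}\le0.408.
\end{gather*}
Hence $B\le b(0)/(0.592+b(0))\le0.194$. The second bound in \eqref{final} is at least $\frac5{72}-0.066\ge\frac1{50d}$.

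For $d\ge7$, keep only $p_0$ and use $\Gamma(0)\ge1$. Then
\[
d\,b(0)\le\frac12\Big(1.52\cdot\frac{49}{36}-\frac{49}{64}\Big)\le0.66,\qquad b(\sigma)\le\frac{7\cdot1.52}{36}\le0.3,\qquad\pi+\eta\le0.31.
\]
Hence $B\le0.95/d$, and the second bound in \eqref{final} is at least $(\frac37-0.3)/d\ge\frac1{50d}$.

In both cases the first bound in \eqref{final} is at least $1/1.2-0.2\ge3/5$. This proves (ii).

For $d=5$ and $\beta+\mu\le\frac32\sqrt{1-\beta^2}$, the last bound of Lemma \ref{lem:deriv} and Proposition \ref{prp:five} give $\partial f_n/\partial\beta\ge1/1.3-3/4>0$. This proves (iii).

\subsection{Continuity}

Let $d\ge4$, and suppose that $(\beta_j,\mu_j)\to(\beta,\mu)$ and $v_1(\beta_j,\mu_j)\to w$. Put $v=v_1(\beta,\mu)$. We must show that $w=v$.

Choose $n_j\to\infty$ such that the mean of $X_{n_j}^{[1]}/n_j$ at the parameters $(\beta_j,\mu_j)$ tends to $w$. View the increments of the $j$th walk from a uniform time in $[0,n_j)$, and pass to a subsequential weak limit. This gives a path $(\tilde X_n)_{n\in\Z}$ with $\tilde X_0=0$ and stationary increments of mean $we_1$. Its transverse part $\tilde Z$ is a two-sided lazy simple random walk.

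For every $j$, and also in the limit, the probability that the present site was visited more than $\ell$ steps ago is at most $\sum_{m>\ell}\mP(Z_m=0)$. This tends to zero as $\ell\to\infty$, because $d-1\ge3$. So \eqref{rule} passes to the limit. That is, the past of $\tilde X$ is a.s.\ admissible for $(\beta,\mu)$, and given the past, the future has law $\mP_{0,A}$ with $A=\{\tilde X_{-u}:u\ge1\}$.

By the ergodic theorem, $\tilde X_n^{[1]}/n\to V$ as $n\to\pm\infty$, where $V$ is a function of the past and has mean $w$. By the rate of escape of Dvoretzky and Erd\H os \cite{DE51}, a.s.
\begin{equation}\label{escape}
|\tilde Z_{-u}|\ge u^{0.45}\qquad\text{for all large }u.
\end{equation}
Fix a past with these properties, for which the walk has speed $V$ almost surely under $\mP_{0,A}$. It suffices to show that $V=v$. This is clear if both vanish.

\emph{Suppose that $V\ne0$.} The past and the future then share finitely many sites. So for some $s<0$, with positive probability the future avoids $A\setminus\{\tilde X_i:s\le i<0\}$. By Lemma \ref{lem:restart}, ERWD has speed $V$ with positive probability. Theorem \ref{thm:lln} gives $V=v$.

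\emph{Suppose that $v\ne0$.} We show that the walk has speed $v$ with positive $\mP_{0,A}$-probability. Use the notation of Section \ref{sec:lln} with $Y=\operatorname{sgn}(v)X^{[1]}$, so that \eqref{ass} holds.

We claim that a path with law $\hP$ meets $A$ only finitely often. Let $y_u$ be the level of $\tilde X_{-u}$. Under $\hP$ we have $Y_n\to\infty$, and $|Z_n|\le Y_n^{0.55}$ eventually. By \eqref{escape}, we need only consider those $u$ with $y_u\ge u^{0.8}$. The number $N_y$ of visits to level $y$ satisfies $\hE N_y\le\hE\tau$, as one sees by summing over the starting level of a piece.

Let $\mc G$ record all the pieces except for the directions of the special ones. Given $\mc G$, the process $Y$ is determined, and these directions are the steps of a simple random walk on $\Z^{d-1}$. The number of special pieces completed by time $n$ grows linearly. So there is a finite $\mc G$-measurable $C$ such that, for every site $x$ at level $y\ge1$,
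\[
\hP(X\text{ visits }x\mid\mc G)\le\sum_nCn^{-3/2}I_{\{Y_n=y\}}\le Cy^{-3/2}N_y.
\]
The sum of $y_u^{-3/2}N_{y_u}$ over the relevant $u$ has mean at most $\hE\tau\sum_uu^{-1.2}<\infty$. The Borel--Cantelli lemma, applied given $\mc G$, proves the claim.

Considering a sufficiently late regeneration time, we find a site $x$ at a level $y\ge1$ such that $x'=x-\operatorname{sgn}(v)e_1$ is not in $A$, and $\hP(x+X\text{ avoids }A)>0$. Under $\mP_{0,A}$, the walk first enters level $y$ at $x$ with positive probability. For $v<0$ this holds because a left step is always possible after the steps $e,-e$. For $v>0$, note that by \eqref{escape} some horizontal line misses $A$. The walk can move transversally to that line and follow it to level $y-1$. It can then move transversally to $x'$ and step right. If the transverse paths are self-avoiding, all the right steps are taken from fresh sites.

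From $x$, with positive probability the walk stays at levels $\ge y$, avoids $A$, and has speed $v$. Hence $V=v$, which proves (i). \qed

\end{document}
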